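\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\sH}{\mathscr H}
\newcommand{\sE}{\mathscr E}
\newcommand{\sP}{\mathscr P}
\newcommand{\sF}{\mathscr F}
\newcommand{\sN}{\mathscr N}

\title[Singular sets by slicing]
{A slicing proof of singular set bounds for elliptic equations
with Dini coefficients and singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the codimension-two volume estimate of Wang and
Zhu for the singular set of a doubling solution of
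\[
\Div(a\nabla u)+Vu=0,
\]
where $a$ is Dini continuous and $V\in L^p$ with $p>n$. Seen from a
singular point, a thin cone around a typical two-plane meets the singular
set at a bounded number of dyadic scales. A pigeonhole argument turns this
fact into the volume estimate, without cone splitting or inductive
coverings. We also derive their estimate near the boundary of a
$C^{1,\mathrm{Dini}}$ domain.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the set where a solution of an elliptic equation
vanishes together with its gradient. Wang and Zhu \cite{WZ} recently bounded
the volume of its tubular neighborhoods for Dini coefficients and an $L^p$
potential. Our aim is an elementary proof of this interior theorem, including
its explicit constant. We also prove its boundary application.

Fix $n\ge2$ and $p>n$, and let $u\in W^{1,2}(B_2)$, $u\not\equiv0$, be a weak
solution of
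\begin{equation}\label{eq:main}
\Div(a\nabla u)+Vu=0\quad\text{in }B_2,\qquad \|V\|_{L^p(B_2)}\le M .
\end{equation}
The symmetric matrix $a$ is required to satisfy
\begin{equation}\label{eq:coeff}
\lambda I\le a\le\Lambda I,\qquad
|a^{ij}(x)-a^{ij}(y)|\le\omega(|x-y|)\quad(|x-y|\le1),
\end{equation}
where $\lambda>0$, $\omega$ is nondecreasing, and
$\int_0^1\omega(t)\,dt/t<\infty$. The growth hypothesis is that, for some
$\mathcal D\ge0$,
\begin{equation}\label{eq:doubling}
\fint_{B_{2r}(x)}u^2\le4^{\mathcal D}\fint_{B_r(x)}u^2
\qquad\text{for all }B_{2r}(x)\subset B_2 .
\end{equation}
Weak solutions of \eqref{eq:main}--\eqref{eq:coeff} are of class $C^1$ in
$B_2$ (see \cite{DEK,CKL}), so we may set
\[
S(u)=\{x\in B_1:u(x)=0,\ \nabla u(x)=0\}.
\]

For smooth coefficients, singular and critical sets have locally finite
$(n-2)$-dimensional measure \cite{HHL,HHHN}. For Lipschitz coefficients,
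Cheeger, Naber and Valtorta \cite{CNV} bounded the volume of their
$r$-neighborhoods by $Cr^{2-\varepsilon}$, and Naber and Valtorta \cite{NV}
removed the $\varepsilon$. Under a doubling hypothesis, Huang and Jiang
\cite{HJ} reached H\"older coefficients. The Dini case is due to Wang and Zhu
\cite{WZ} and, independently for critical sets with $V=0$, to Jiang and Wang
\cite{JW}. The last four proofs all combine cone splitting with an inductive
covering. For the Hausdorff measure of critical sets of harmonic functions,
far better constants are now known: the bound of Shen and Zhuge \cite{SZ} is
nearly quadratic in the doubling index, and that of Foster, Greilhuber, Jiang
and Wang \cite{FGJW} is quadratic.

As in \cite{WZ}, for $0<t,\delta\le1$ we write
\[
\Omega_\omega(t)=\omega(t)+\int_0^t\frac{\omega(s)}s\,ds,\qquad
\rho_\omega(\delta)=\sup\{0<t\le1:\Omega_\omega(t)\le\delta\}>0 .
\]

\begin{theorem}\label{thm:main}
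Assume \eqref{eq:main}--\eqref{eq:doubling}. There is
$C=C(n,p,\lambda,\Lambda)$ such that, with
$\delta=\exp[-C(1+\mathcal D)^2]$, for all $0<r\le1$,
\begin{equation}\label{eq:volume}
\bigl|\{z\in B_1:\dist(z,S(u))<r\}\bigr|
\le(1+M)^{\frac{2p}{2p-n}}\,e^{C(1+\mathcal D)^2}\rho_\omega(\delta)^{-2}r^2 .
\end{equation}
In particular, $S(u)$ has finite upper $(n-2)$-dimensional Minkowski content
and upper Minkowski dimension at most $n-2$.
\end{theorem}

In \cite[Theorem~1]{WZ} the constants may also depend on $\omega$, and
$\delta$ carries an extra factor $c(1+M)^{-C}$. Since $\rho_\omega$ is
nondecreasing, Theorem~\ref{thm:main} contains that statement. If
$\omega(t)\le t^\alpha$, then
$\rho_\omega(\delta)\ge(\alpha\delta/(1+\alpha))^{1/\alpha}$, which gives the
H\"older case.

\begin{corollary}
If moreover $\omega(t)\le t^\alpha$ with $0<\alpha\le1$, then
\eqref{eq:volume} holds without the factor $\rho_\omega(\delta)^{-2}$ and with
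$C=C(n,p,\lambda,\Lambda,\alpha)$.
\end{corollary}

We turn to the boundary. Let $\Omega$ be a bounded connected
$C^{1,\mathrm{Dini}}$ domain. Thus each boundary point can be moved to the
origin by a rigid motion after which
\begin{equation}\label{eq:chart}
\Omega\cap B_{r_\Omega}=\{x_n>\varphi(x')\}\cap B_{r_\Omega},\qquad
\varphi(0)=0,\quad\nabla\varphi(0)=0,
\end{equation}
where $\nabla\varphi$ has a fixed nondecreasing Dini modulus
$\omega_{\partial\Omega}$. Suppose that
\begin{equation}\label{eq:dirichlet}
\Delta u+Vu=0\ \text{ in }\Omega,\qquad 0\not\equiv u\in W^{1,2}_0(\Omega),
\qquad M=\|V\|_{L^p(\Omega)}<\infty,
\end{equation}
and let $S_\Omega(u)=\{x\in\Omega:u(x)=0,\ \nabla u(x)=0\}$. The next
statement contains \cite[Theorem~2]{WZ}.

\begin{theorem}\label{thm:boundary}
There are $r_0\in(0,1)$ and $C>1$, depending only on $n$, $p$, $r_\Omega$,
$\omega_{\partial\Omega}$ and $\diam\Omega$, for which the following holds.
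Put
\[
\widetilde\omega(t)=C\omega_{\partial\Omega}(Cr_0t),\qquad
\widetilde\delta=\exp\Bigl[-C\bigl(1+M^{\frac{2p}{3p-2n}}\bigr)^2\Bigr].
\]
Then $\widetilde\omega(1)\le1$, and for $x_0\in\partial\Omega$,
$B=B_{r_0/2}(x_0)$ and $0<r\le r_0/2$,
\[
\bigl|\{x\in\Omega\cap B:\dist(x,S_\Omega(u)\cap B)<r\}\bigr|
\le\frac{r_0^{n-2}r^2}
{\widetilde\delta\,\rho_{\widetilde\omega}(\widetilde\delta)^2}.
\]
\end{theorem}

Write $N=1+\mathcal D$. The proof of Theorem~\ref{thm:main} has three steps.
First, at a fixed point the small dyadic scales split into at most $CN$
intervals, and away from the ends of each interval $u$ is close to a multiple
of one homogeneous polynomial. Second, the gradients of these polynomials are
bounded below on the unit circle of a typical two-plane. Hence singular points
in the directions of that plane occur only near the ends of the intervals, at
no more than $CN^2$ scales in all. Third, a finite set in which every point
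sees the others at only $K$ scales has at most $C^K$ elements. This bounds the
number of points in each thin slice parallel to the plane. We never compare
the polynomials at two centers, and we need neither their invariant subspaces
nor a Lipschitz graph. We also do without almost monotonicity of the doubling
index, expansions of the Green function, and quantitative $C^1$ estimates for
$u$.

Several ingredients have a history. Two-dimensional slices were used for
harmonic polynomials and smooth equations in \cite{HS,HHL,HHHN}, and counting
exceptional scales is the basic device of \cite{CNV}. Summing the changes of a
harmonic projection from one scale to the next is the turning estimate of Lin
and Shen \cite{LS}; it appears for Dini coefficients in both \cite{JW} and
\cite{WZ}. We organize it like Levinson's theorem on summable perturbations
\cite{Lev}. Lemma~\ref{lem:planes} uses a form of the refined Kato inequality
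\cite{SW} and Mahler's application of Jensen's formula \cite{Mah}. The
functions $\log|\nabla u|$ and $\nabla u/|\nabla u|$ in its proof are central
to \cite{SZ,FGJW}, and our count of zeros on lines is a one-dimensional
relative of the Jacobian bounds in \cite{SZ}. What appears to be new is the
use of Proposition~\ref{prop:few} and Lemma~\ref{lem:count} in place of cone
splitting and covering. For Theorem~\ref{thm:boundary} we keep the plan of
\cite{WZ} and only shorten the computations. No result of \cite{WZ} is used.

In Sections \ref{sec:degree}--\ref{sec:proof}, constants $C$ depend only on
$n,p,\lambda,\Lambda$ and may change at each occurrence, also in expressions
such as $C^N$. In Section~\ref{sec:boundary} they depend on the data listed in
Theorem~\ref{thm:boundary}.

\section{Monotonicity of the dominant degree}\label{sec:degree}

Until the end of Section~\ref{sec:proof}, $u$ satisfies
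\eqref{eq:main}--\eqref{eq:doubling}. Put
\begin{equation}\label{eq:R}
\delta=e^{-C_*N^2},\qquad
R=\frac14\min\Bigl\{\rho_\omega(\delta),
\Bigl(\frac{\delta}{1+M}\Bigr)^{\frac p{2p-n}}\Bigr\},\qquad s_k=2^{-k}R .
\end{equation}
The large constant $C_*=C_*(n,p,\lambda,\Lambda)$ is fixed at the end of
Section~\ref{sec:planes}. Before that point no constant $C$ depends on it, so
each quantity $C^N\delta$ that occurs may be assumed small.

The error at scale $s_k$ is $\eta_k=\omega(2s_k)+Ms_k^{2-n/p}$. For $k\ge1$ we
have $\omega(2s_k)\log2\le\int_{2s_k}^{4s_k}\omega(s)\,ds/s$, and therefore
\begin{equation}\label{eq:sum}
\sum_{k\ge0}\eta_k\le C\bigl(\Omega_\omega(2R)+MR^{2-n/p}\bigr)\le C\delta .
\end{equation}

Fix $x\in B_1$. Let $A_x=(a(x)/\Lambda)^{1/2}$ and
$\kappa=(\lambda/\Lambda)^{1/2}$, so that $B_\kappa\subset A_xB_1\subset B_1$.
Define
\[
u_k(z)=u(x+s_kA_xz),\qquad z\in B_2,\quad k\ge0,
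\]
and write $\|\cdot\|$ for the norm of $L^2(B_1)$. If $u$ vanished near a
point, then by \eqref{eq:doubling} it would vanish on the largest ball in
$B_2$ about that point, and by connectedness everywhere. So $u_k\ne0$.
Iterating \eqref{eq:doubling} between $B_{\kappa s_k/2}(x)$ and $B_{2s_k}(x)$
gives
\begin{equation}\label{eq:doubling-k}
0<\|u_k\|\le\|u_k\|_{L^2(B_2)}\le C^N\|u_{k+1}\| .
\end{equation}

Let $\pi_j$ be the orthogonal projection of $L^2(B_1)$ onto the homogeneous
harmonic polynomials of degree $j\ge0$. These spaces are mutually orthogonal.
Set
\[
T=\sum_{j\ge0}2^{-j}\pi_j,\qquad m_k=\max_{j\ge0}\|\pi_ju_k\| .
\]
The maximum exists because $\|\pi_ju_k\|\to0$ as $j\to\infty$. We call the
least maximizing $j$ the \emph{dominant degree} and denote it by $d(k)$. Note
that $Th=h(\cdot/2)$ for every harmonic $h\in L^2(B_1)$.

\begin{lemma}\label{lem:step}
For all $k\ge0$,
\[
\|u_k\|\le C^Nm_k,\qquad\|u_{k+1}-Tu_k\|\le C^N\eta_km_k .
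\]
\end{lemma}

\begin{proof}
We have $\Div(\widetilde a\nabla u_k)+\widetilde Vu_k=0$ in $B_2$, where
\[
\widetilde a(z)=a(x)^{-1/2}a(x+s_kA_xz)a(x)^{-1/2},\qquad
\widetilde V(z)=\Lambda^{-1}s_k^2V(x+s_kA_xz).
\]
Thus $\|\widetilde a-I\|_{L^\infty(B_2)}+\|\widetilde V\|_{L^p(B_2)}\le C\eta_k$.
Since $p>n$, the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:potential}
\int_{B_2}|\widetilde Vfw|\le C\eta_k\|f\|_{L^2(B_2)}\|\nabla w\|_{L^2(B_2)},
\qquad w\in W^{1,2}_0(B_2).
\end{equation}
Taking $f=w=\zeta u_k$ with a cutoff $\zeta$, we can absorb the potential in
the usual proof of Caccioppoli's inequality. Hence
$\|\nabla u_k\|\le C\|u_k\|_{L^2(B_2)}$.

Write $u_k=h+w$ in $B_1$, with $h$ harmonic and $w\in W^{1,2}_0(B_1)$. Testing
the equation with $w$ and using \eqref{eq:potential}, we get
\[
\|\nabla w\|^2=\int_{B_1}(I-\widetilde a)\nabla u_k\cdot\nabla w
+\int_{B_1}\widetilde Vu_kw\le C\eta_k\|u_k\|_{L^2(B_2)}\|\nabla w\| .
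\]
Now $u_{k+1}-Tu_k=w(\cdot/2)-Tw$, so Poincar\'e's inequality yields
\begin{equation}\label{eq:step}
\|u_{k+1}-Tu_k\|\le C\|w\|\le C\eta_k\|u_k\|_{L^2(B_2)} .
\end{equation}
As $\|Tu_k\|\le2m_k$, it follows from \eqref{eq:doubling-k} that
\[
\|u_k\|_{L^2(B_2)}\le C^Nm_k+C^N\delta\|u_k\|_{L^2(B_2)} .
\]
Absorbing the last term gives $\|u_k\|_{L^2(B_2)}\le C^Nm_k$. With
\eqref{eq:step}, this proves both claims.
\end{proof}

\begin{proposition}\label{prop:degree}
For all $k\ge1$ we have $d(k+1)\le d(k)\le CN$.
\end{proposition}

\begin{proof}
By \eqref{eq:doubling-k} and Lemma~\ref{lem:step},
\[
0<m_{k-1}\le C^N\|u_k\|\le C^N\|\pi_{d(k)}u_k\|
\le C^N\bigl(2^{-d(k)}+\delta\bigr)m_{k-1},
\]
so $d:=d(k)\le CN$. We may therefore assume that the error in
Lemma~\ref{lem:step} satisfies $\|u_{k+1}-Tu_k\|<2^{-d-2}m_k$. For every
$j>d$ this gives
\[
\|\pi_ju_{k+1}\|<(2^{-d-1}+2^{-d-2})m_k=(2^{-d}-2^{-d-2})m_k<\|\pi_du_{k+1}\| .
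\]
Hence $d(k+1)\le d$.
\end{proof}

\section{Quantitative uniqueness of tangent polynomials}\label{sec:tangent}

By Proposition~\ref{prop:degree}, the sets $J_d=\{k\ge1:d(k)=d\}$ are
intervals of integers, and they are empty for $d>CN$. The Dini condition lets
one polynomial serve a whole interval, however long it is.

\begin{proposition}\label{prop:tangent}
If $J_d\ne\varnothing$, there is a homogeneous harmonic polynomial $P_d\ne0$
of degree $d$ such that $\|2^{dk}u_k\|\ge\frac12\|P_d\|$ for $k\in J_d$, and
\begin{equation}\label{eq:tangent}
\|2^{dk}u_k-P_d\|\le C^N(\delta+2^{-m})\|P_d\|
\end{equation}
whenever $k$ and $m\ge0$ are integers with $k-m,\,k+m\in J_d$.
\end{proposition}

\begin{proof}
Put $v_k=2^{dk}u_k$, $e_k=v_{k+1}-2^dTv_k$, and $P_d=\pi_dv_{\min J_d}$. For
$k\in J_d$, Lemma~\ref{lem:step} and the bound $d\le CN$ give
\[
\|\pi_dv_{k+1}-\pi_dv_k\|\le\|e_k\|\le C^N\eta_k\|\pi_dv_k\| .
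\]
By \eqref{eq:sum}, all partial products of the factors $1\pm C^N\eta_k$ lie in
$[\frac12,2]$. Thus $\frac12\|P_d\|\le\|\pi_dv_k\|\le2\|P_d\|$ on $J_d$. This
proves the first claim. It also shows that, for $k\in J_d$,
\begin{equation}\label{eq:drift}
\|v_k\|\le C^N\|P_d\|,\qquad
\|\pi_dv_k-P_d\|\le\sum_{j\in J_d}\|e_j\|\le C^N\delta\|P_d\| .
\end{equation}

Let $\pi_-=\sum_{j<d}\pi_j$ and $\pi_+=I-\pi_d-\pi_-$. The operator $2^dT$
commutes with both. It at least doubles norms on the range of $\pi_-$ and at
least halves them on the range of $\pi_+$. Therefore
\[
\|\pi_+v_{j+1}\|\le\tfrac12\|\pi_+v_j\|+\|e_j\|,\qquad
\|\pi_-v_j\|\le\tfrac12\|\pi_-v_{j+1}\|+\|e_j\| .
\]
Iterate the first inequality forward from $k-m$ and the second backward from
$k+m$. We obtain
$\|\pi_\pm v_k\|\le2^{-m}\|v_{k\mp m}\|+\sum_{j\in J_d}\|e_j\|$, and
\eqref{eq:tangent} follows from \eqref{eq:drift}.
\end{proof}

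Consequently, $u$ cannot look like a nonconstant affine function around a
singular point.

\begin{corollary}\label{cor:affine}
If $x\in S(u)$, then $d(k)\ge2$ for all $k\ge1$. Moreover, for every affine
function $\ell$ and $0<t\le R/2$,
\begin{equation}\label{eq:affine}
t|\nabla\ell|\le C\Bigl(\fint_{B_t(x)}|u-\ell|^2\Bigr)^{1/2}.
\end{equation}
\end{corollary}

\begin{proof}
If some $d(k)\le1$, then $J_d$ is infinite for some $d\le1$, and
$\|u_k\|\ge2^{-k-1}\|P_d\|$ for all large $k$. This is impossible, since
$u(x)=0$ and $\nabla u(x)=0$ give $\|u_k\|=o(2^{-k})$.

Choose $k\ge1$ with $t/2<s_k\le t$ and put $\ell_k(z)=\ell(x+s_kA_xz)$. Since
$d(k)\ge2$, we have $\pi_{d(k)}\ell_k=0$, and so
$\|\pi_1u_k\|\le\|\pi_{d(k)}u_k\|\le\|u_k-\ell_k\|$. Hence
$\|\pi_1\ell_k\|\le2\|u_k-\ell_k\|$. This implies \eqref{eq:affine}, because
$\pi_1\ell_k(z)=s_k(A_x\nabla\ell)\cdot z$.
\end{proof}

\section{Transversal planes}\label{sec:planes}

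By a \emph{plane} we mean a two-dimensional linear subspace $\Pi$ of $\R^n$.
Let $\mu$ be the rotation invariant probability measure on the set of planes.
For $n=2$ there is only one plane.

\begin{lemma}\label{lem:planes}
Let $a$ be a constant symmetric matrix with $\lambda I\le a\le\Lambda I$. Let
$Q$ be a homogeneous polynomial of degree $d\ge2$ with $a^{ij}\partial_{ij}Q=0$
and $\max_{\partial B_1}|\nabla Q|=1$. Put
$L(Q,\Pi)=-\log\min_{\Pi\cap\partial B_1}|\nabla Q|\in[0,\infty]$. Then
\[
\int L(Q,\Pi)\,d\mu(\Pi)\le Cd .
\]
\end{lemma}

\begin{proof}
Off the null set $\{\nabla Q=0\}$ write $\nabla Q=e^{-f}\nu$ with $|\nu|=1$.
Then $f\ge0$ on $\partial B_1$. We claim that
\begin{equation}\label{eq:W11}
\int_{\partial B_1}f\le Cd,\qquad\int_{\partial B_1}|\nabla f|\le Cd .
\end{equation}

Take $\xi_0\in\partial B_1$ with $|\nabla Q(\xi_0)|=1$. On any great circle
through $\xi_0$, $|\nabla Q|^2$ is a trigonometric polynomial of degree at most
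$2d$. Hence it equals $c\prod_j|e^{i\theta}-z_j|$, with at most $4d$ factors
and with $c\prod_j(1+|z_j|)\ge1$. The mean of $\log|e^{i\theta}-z|$ is
$\log\max\{1,|z|\}\ge\log\frac{1+|z|}2$. So the mean of $f$ on the circle is at
most $2d\log2$. As $f\ge0$, polar coordinates on the sphere about $\xi_0$ give
the first bound in \eqref{eq:W11}.

For the second, the symmetry of $\nabla^2Q$ and the equation say that
\[
\nu_i\partial_jf-\nu_j\partial_if=\partial_j\nu_i-\partial_i\nu_j,\qquad
a\nu\cdot\nabla f=a^{il}\partial_l\nu_i .
\]
Multiply the first identity by $(a\nu)_i$, sum in $i$, and use the second:
\[
(a\nu\cdot\nu)\,\partial_jf
=\nu_j\,a^{il}\partial_l\nu_i+(a\nu)_i(\partial_j\nu_i-\partial_i\nu_j).
\]
Thus $|\nabla f|\le C|\nabla\nu|$. On almost every line parallel to the $j$th
axis, $q_1=\partial_iQ$ and $q_2=|\nabla Q|^2\not\equiv0$ are polynomials of
one variable, and
\[
\partial_j\nu_i=\frac{2q_1'q_2-q_1q_2'}{2q_2^{3/2}} .
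\]
The numerator has degree at most $3d$ and vanishes wherever $q_2$ does. Either
it is identically zero, or its zeros cut the line into at most $3d+1$
intervals on which $\nu_i$ is monotone. Since $|\nu_i|\le1$, the integral of
$|\partial_j\nu_i|$ over the line is at most $6d+2$. Fubini's theorem now gives
$\int_{B_1}|\nabla f|\le Cd$. As $|\nabla f|$ is homogeneous of degree $-1$,
this proves \eqref{eq:W11}.

Averaging over the circle $\Gamma=\Pi\cap\partial B_1$ and then over $\Pi$ is
the same as averaging over $\partial B_1$. So $f$ and $|\nabla f|$ are
integrable on almost every $\Gamma$. On such a circle $\nabla Q$ has finitely
many zeros. In fact it has none, because $f\to\infty$ at a zero while
$|\nabla f|$ is integrable. Therefore
\[
L(Q,\Pi)=\max_\Gamma f\le\fint_\Gamma f+\int_\Gamma|\nabla f| .
\]
Integrate in $\Pi$ and apply \eqref{eq:W11}.
\end{proof}

For $x\in S(u)$ and a plane $\Pi$, let $\mathcal K(x,\Pi)$ be the set of
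$k\ge1$ for which some $y\in S(u)$ satisfies
\begin{equation}\label{eq:cone}
\frac{\kappa s_k}4<|y-x|\le\frac{\kappa s_k}2,\qquad
\dist(y-x,\Pi)\le\delta|y-x| .
\end{equation}

\begin{proposition}\label{prop:few}
For each $x\in S(u)$ there is a Borel set $\mathcal G_x$ of planes such that
$\mu(\mathcal G_x)\ge\frac12$ and $\#\mathcal K(x,\Pi)\le CN^2$ for all
$\Pi\in\mathcal G_x$.
\end{proposition}

\begin{proof}
We use the intervals $J_d$ and the polynomials $P_d$ at the center $x$. Only
degrees $2\le d\le CN$ occur. Put $Q_d=b_dP_d\circ A_x^{-1}$, with $b_d>0$
chosen so that $\max_{\partial B_1}|\nabla Q_d|=1$. Then
$a^{ij}(x)\partial_{ij}Q_d=0$. By Lemma~\ref{lem:planes} and Markov's
inequality, there is $C_1=C_1(n,p,\lambda,\Lambda)$ such that
\[
\mathcal G_x=\Bigl\{\Pi:\sum_dL(Q_d,\Pi)\le C_1N^2\Bigr\}
\]
has measure at least $\frac12$. Fix $\Pi\in\mathcal G_x$ and write
$L_d=L(Q_d,\Pi)$.

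Let $k\in\mathcal K(x,\Pi)\cap J_d$, and let $m\ge0$ be the largest integer
with $k\pm m\in J_d$. We will show that
\begin{equation}\label{eq:ends}
m\le C(N+L_d).
\end{equation}
This says that $k$ lies within $C(N+L_d)$ of an endpoint of $J_d$. Summing
over $d$ then gives $\#\mathcal K(x,\Pi)\le C\sum_d(N+L_d)\le CN^2$.

Write $Q=Q_d$, $\varepsilon=\delta+2^{-m}\le2$, and
$v(\zeta)=b_d2^{dk}u(x+s_k\zeta)$. Since $|Q|\le1$ in $B_1$, we have
$b_d\|P_d\|\le C$. Also $|\nabla Q|\le2^d$ in $B_2$. Hence \eqref{eq:tangent}
and the interior estimate for equations with constant coefficients give
\begin{equation}\label{eq:vQ}
\|v-Q\|_{L^2(B_\kappa)}\le C^N\varepsilon,\qquad\sup_{B_1}|\nabla^2Q|\le C^N .
\end{equation}
Take $y$ as in \eqref{eq:cone} and put $\xi=(y-x)/s_k$. The projection $\xi'$
of $\xi$ onto $\Pi$ satisfies $|\xi-\xi'|\le\delta$ and $|\xi'|\ge\kappa/8$.
By homogeneity and \eqref{eq:vQ},
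\begin{equation}\label{eq:lower}
(\kappa/8)^de^{-L_d}\le|\nabla Q(\xi')|\le|\nabla Q(\xi)|+C^N\delta .
\end{equation}

On the other hand, $y$ is singular. Let $\ell$ be the affine Taylor polynomial
of $Q$ at $\xi$, and let $0<t\le\kappa/2$, so that $B_t(\xi)\subset B_\kappa$.
Rescaling \eqref{eq:affine} on the ball $B_{ts_k}(y)$ and using \eqref{eq:vQ},
we find
\[
t|\nabla Q(\xi)|\le C\Bigl(\fint_{B_t(\xi)}|v-\ell|^2\Bigr)^{1/2}
\le C^N\bigl(\varepsilon t^{-n/2}+t^2\bigr).
\]
With $\gamma=2/(n+4)$ and $t=\kappa\varepsilon^\gamma/4$, this becomes
$|\nabla Q(\xi)|\le C^N\varepsilon^\gamma$. Inserting it in \eqref{eq:lower}
gives
\[
e^{-L_d}\le C_2^N\bigl(\delta^\gamma+2^{-\gamma m}\bigr),\qquad
C_2=C_2(n,p,\lambda,\Lambda).
\]
We now fix $C_*$ in \eqref{eq:R} large enough for the earlier smallness
requirements and for $C_2^N\delta^\gamma\le\frac12e^{-C_1N^2}$. Since
$L_d\le C_1N^2$, we obtain $e^{-L_d}\le2C_2^N2^{-\gamma m}$, which is
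\eqref{eq:ends}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

One counting lemma remains.

\begin{lemma}\label{lem:count}
Let $F\subset\R^n$ be finite and let $K\ge0$ be an integer. Suppose that, for
each $x\in F$, the distances from $x$ to the other points of $F$ can be
covered by at most $K$ intervals of the form $(t,2t]$. Then $\#F\le C(n)^K$.
\end{lemma}

\begin{proof}
We use induction on $K$. If $K=0$, then $\#F\le1$. Otherwise we may assume
$D=\diam F>0$. Split $F$ into at most $C(n)$ parts of diameter at most $D/4$.
Every $x\in F$ is at distance at least $D/2$ from some point of $F$. An
interval $(t,2t]$ containing this distance has $t\ge D/4$, so it contains no
distance within a part. Thus each part satisfies the hypothesis with $K-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r\le R$, and let $E$ be a maximal subset of $S(u)$ with mutual distances
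at least $r$. Cover $B_1$ by at most $CR^{-n}$ balls of radius $\kappa R/8$,
and let $B$ be one of them. By Proposition~\ref{prop:few},
\[
\int\#\{x\in E\cap B:\Pi\in\mathcal G_x\}\,d\mu(\Pi)\ge\tfrac12\#(E\cap B).
\]
So there is a plane $\Pi$ for which $E'=\{x\in E\cap B:\Pi\in\mathcal G_x\}$
contains at least half of the points of $E\cap B$.

Divide the projection of $B$ onto $\Pi^\perp$ into at most
$C(R/(\delta r))^{n-2}$ cells of diameter at most $\delta r$. Let $F$ consist
of the points of $E'$ that project into a given cell. Distinct $x,y\in F$
satisfy
\[
|y-x|\le\kappa s_1/2,\qquad\dist(y-x,\Pi)\le\delta r\le\delta|y-x| .
\]
Hence $|y-x|\in(\kappa s_k/4,\kappa s_k/2]$ for some $k\in\mathcal K(x,\Pi)$.
Proposition~\ref{prop:few} and Lemma~\ref{lem:count} give $\#F\le C^{N^2}$.
Summing over the cells and the balls,
\[
\#E\le C^{N^2}R^{-n}\Bigl(\frac R{\delta r}\Bigr)^{n-2}.
\]
The balls $B_{2r}(x)$, $x\in E$, cover the $r$-neighborhood of $S(u)$.
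Therefore
\[
\bigl|\{z\in B_1:\dist(z,S(u))<r\}\bigr|\le C^{N^2}\delta^{2-n}R^{-2}r^2 .
\]
This also holds for $r>R$, since the left side is at most $|B_1|$. By
\eqref{eq:R},
\[
R^{-2}\le16\,\rho_\omega(\delta)^{-2}
\Bigl(\frac{1+M}\delta\Bigr)^{\frac{2p}{2p-n}},\qquad\delta=e^{-C_*N^2}.
\]
As $\rho_\omega$ is nondecreasing, \eqref{eq:volume} follows for any
sufficiently large $C\ge C_*$.
\end{proof}

\section{Boundary estimates}\label{sec:boundary}

Let $u$ satisfy \eqref{eq:dirichlet}. To apply Theorem~\ref{thm:main} we need
an equation across the boundary and a doubling bound. Put
\[
\alpha=2+M^{\frac{2p}{3p-2n}},\qquad
I(y,r)=\int_{\Omega\cap B_r(y)}u^2\quad(y\in\overline\Omega).
\]
By unique continuation \cite{JK}, $u$ does not vanish identically on any
nonempty open subset of $\Omega$. Thus $I(y,r)>0$.

\subsection{Flattening and reflection}

We use the coordinates of Kenig and Zhao \cite{KZ}.

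\begin{lemma}\label{lem:reflect}
In a chart \eqref{eq:chart}, for all sufficiently small $r_0$ there is a $C^1$
map $G:B_{2r_0}\to\R^n$ such that $G(0)=0$, $\|DG-I\|\le\frac12$, and
$G(Y)\in\Omega$ exactly when $Y_n>0$. The odd extension $\bar u$ of $u\circ G$
from $\{Y_n>0\}$ is a weak solution of
\[
\Div(\bar a\nabla\bar u)+\bar V\bar u=0\quad\text{in }B_{2r_0},\qquad
\|\bar V\|_{L^p}\le CM .
\]
Here $\bar a$ is symmetric, has ellipticity constants depending only on $n$,
and has modulus of continuity $C\omega_{\partial\Omega}(2t)$.
\end{lemma}

\begin{proof}
Let $\mathbf n=(-\nabla\varphi,1)$, and let $\phi$ be a smooth function with
integral one and compact support in the unit ball of $\R^{n-1}$. Set
\[
G(y',s)=(y',\varphi(y'))+s\int\phi(q)\,\mathbf n(y'-sq)\,dq .
\]
Integration by parts, first for smooth $\mathbf n$ and then by approximation,
gives
\begin{align*}
\partial_iG&=(e_i,\partial_i\varphi)
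+\int\partial_i\phi(q)\,\mathbf n(y'-sq)\,dq\qquad(i<n),\\
\partial_sG&=\int\bigl(\phi-\Div(q\phi)\bigr)(q)\,\mathbf n(y'-sq)\,dq .
\end{align*}
So $DG$ has modulus $C\omega_{\partial\Omega}(2t)$ and $DG(0)=I$. The function
$G_n-\varphi(G')$ vanishes at $s=0$ and has positive $s$-derivative near the
origin. This proves the claims about $G$.

For $s>0$, $u\circ G$ solves the stated equation with
$\bar a=\det DG\,(DG^TDG)^{-1}$ and $\bar V=\det DG\cdot V\circ G$. At $s=0$
the vector $\partial_sG=\mathbf n$ is orthogonal to each $\partial_iG$, so
$\bar a^{in}=0$ there for $i<n$. Let $\Sigma$ be the reflection in $\{s=0\}$.
For $s<0$ put $\bar a(Y)=\Sigma\bar a(\Sigma Y)\Sigma$ and
$\bar V(Y)=\bar V(\Sigma Y)$. Then $\bar a$ is continuous across $\{s=0\}$, so
its modulus at most doubles. The weak equation for $\bar u$ with a test
function $\chi$ is the weak equation in the upper half-ball with the test
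function $\chi-\chi\circ\Sigma$. The latter is admissible because it vanishes
on $\{s=0\}$.
\end{proof}

Since $\bar u$ is $C^1$, we have $u\in C^1(\overline\Omega)$ and $u=0$ on
$\partial\Omega$. Also $\Delta u\in L^p(\Omega)$, so
$u\in W^{2,p}_{\mathrm{loc}}(\Omega)$. This justifies the integrations by
parts below.

\subsection{Weighted frequency and doubling}

The frequency computation is the one used in \cite{Dav,WZ}. For
$y\in\overline\Omega$ put $z=x-y$, $\psi=(r^2-|z|^2)_+$, and
\[
\sH_y(r)=\int_\Omega u^2\psi^{\alpha-1}\,dx,\qquad
g_y(r)=\frac{r\sH_y'(r)}{\sH_y(r)} .
\]
Let $\nu_\Omega$ be the outer unit normal. The radius $t_0\le1$ below is small
in terms of the data in Theorem~\ref{thm:boundary}, and is independent of $M$.

\begin{lemma}\label{lem:frequency}
If $t\le t_0$ and $z\cdot\nu_\Omega\ge0$ on $\partial\Omega\cap B_t(y)$, then
\[
0<g_y(r)\le(1+Ct)\,g_y(r')\qquad(0<r\le r'\le t).
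\]
\end{lemma}

\begin{proof}
Let $r\le t$. With all integrals over $\Omega$, write $\sH=\sH_y(r)$ and
\[
\sE=\int|\nabla u|^2\psi^\alpha,\qquad\sP=\int u\Delta u\,\psi^\alpha,\qquad
\sF=\int|\Delta u|^2\psi^{\alpha+1}.
\]
We first bound $\sF$. The function $w=u\psi^{(\alpha+1)/2}$ satisfies
$\int w^2\le r^4\sH$ and
\[
\int|\nabla w|^2=(\alpha+1)^2\int u^2|z|^2\psi^{\alpha-1}
-\int u\Delta u\,\psi^{\alpha+1}\le Cr^2\bigl(\alpha^2\sH+\sqrt{\sF\sH}\bigr).
\]
The H\"older and Gagliardo--Nirenberg inequalities give
\[
\sF=\int V^2w^2\le CM^2\|w\|_{L^2}^{2-2n/p}\|\nabla w\|_{L^2}^{2n/p}.
\]
Since $M^2\le\alpha^{3-2n/p}$ and $r\le1$, we get
$\sF/\sH\le Cr^2\alpha^3\bigl(1+\alpha^{-2}\sqrt{\sF/\sH}\bigr)$. By Young's
inequality,
\begin{equation}\label{eq:FP}
\sF\le Cr^2\alpha^3\sH,\qquad|\sP|\le\sqrt{\sF\sH}\le Cr\alpha^{3/2}\sH .
\end{equation}

Integration by parts gives
$\sE+\sP=2\alpha\int u\,(z\cdot\nabla u)\psi^{\alpha-1}$. Differentiating
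$\sH$ after the substitution $z=r\zeta$, we therefore obtain
\begin{equation}\label{eq:Hprime}
r\sH'=(2\alpha+n-2)\sH+(\sE+\sP)/\alpha .
\end{equation}
The field $\bigl(|\nabla u|^2z-2(z\cdot\nabla u)\nabla u\bigr)\psi^\alpha$ has
normal component $-(z\cdot\nu_\Omega)|\nabla u|^2\psi^\alpha\le0$ on
$\partial\Omega$. Its divergence is
\[
\bigl[(n-2)|\nabla u|^2-2(z\cdot\nabla u)\Delta u\bigr]\psi^\alpha
-2\alpha\bigl[|z|^2|\nabla u|^2-2(z\cdot\nabla u)^2\bigr]\psi^{\alpha-1}.
\]
As $r\sE'=2\alpha\sE+2\alpha\int|z|^2|\nabla u|^2\psi^{\alpha-1}$, the
divergence theorem yields
\[
r\sE'\ge(2\alpha+n-2)\sE+4\alpha\int X^2\psi^{\alpha-1}-\frac{\sF}{4\alpha},
\qquad X=z\cdot\nabla u-\frac{\psi\Delta u}{4\alpha}.
\]
Now $4\alpha\int uX\psi^{\alpha-1}=2\sE+\sP$. By Cauchy--Schwarz,
\[
4\alpha\int X^2\psi^{\alpha-1}\ge\frac{(2\sE+\sP)^2}{4\alpha\sH}
\ge\frac{\sE(\sE+\sP)}{\alpha\sH}.
\]
With \eqref{eq:Hprime}, this gives $r(\sE/\sH)'\ge-\sF/(4\alpha\sH)$. Put
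$\sN=2\alpha+n-2+\sE/(\alpha\sH)\ge\alpha$. Then \eqref{eq:FP} and
\eqref{eq:Hprime} show that $\sN'\ge-Cr\sN$ and $|g_y-\sN|\le Cr\sN$. The
lemma follows.
\end{proof}

To remove the sign condition we shift the center at each scale, as Kukavica
and Nystr\"om did in \cite{KN}.

\begin{proposition}\label{prop:doubling}
For $y\in\overline\Omega$ and $0<r\le t_0/4$, we have
$I(y,2r)\le e^{C\alpha}I(y,r)$.
\end{proposition}

\begin{proof}
Let $t\le t_0$ and $\sigma=2t\omega_{\partial\Omega}(t)$; we may assume
$\sigma\le t/8$. If $B_t(y)\subset\Omega$, put $y^*=y$. Otherwise use the chart
\eqref{eq:chart} at a boundary point nearest to $y$. There $y=y_ne_n$ with
$0\le y_n<t$, and we put $y^*=y+\sigma e_n$. On $\partial\Omega\cap B_t(y^*)$,
\[
(x-y^*)\cdot(\nabla\varphi,-1)=x'\cdot\nabla\varphi-\varphi+y_n+\sigma\ge0 .
\]
In both cases Lemma~\ref{lem:frequency} applies at $y^*$.

Comparing the weights pointwise gives $\sH_y(r)\le\sH_{y^*}(r+\sigma)$ and
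$\sH_{y^*}(r)\le\sH_y(r+\sigma)$. So
$\beta_y(t)=\log\bigl(\sH_y(t)/\sH_y(t/2)\bigr)$ satisfies
\[
\beta_y(t/2)\le\int_{t/4-\sigma}^{t/2+\sigma}g_{y^*}(r)\frac{dr}r,\qquad
\beta_y(t)\ge\int_{t/2+\sigma}^{t-\sigma}g_{y^*}(r)\frac{dr}r .
\]
Both intervals have logarithmic length $\log2+O(\sigma/t)$. Hence
Lemma~\ref{lem:frequency} gives
$\beta_y(t/2)\le(1+Ct+C\omega_{\partial\Omega}(t))\beta_y(t)$. The product of
these factors over dyadic $t$ converges by the Dini condition.

Normalize $\int_\Omega u^2=1$, so that $\sH_y(r)\le I(y,r)\le1$ for $r\le1$.
Put $\varrho=t_0/8$. For all $j\ge0$ we obtain
\begin{equation}\label{eq:beta}
\beta_y(2^{-j}t_0)\le C\beta_y(t_0)\le-C\log\sH_y(4\varrho)
\le C\bigl(\alpha-\log I(y,2\varrho)\bigr).
\end{equation}
In particular, for $y'\in\overline\Omega$ with $|y-y'|\le\varrho$,
\[
-\log I(y,\varrho)\le\beta_y(2\varrho)+\beta_y(4\varrho)-\log\sH_y(4\varrho)
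\le C\bigl(\alpha-\log I(y',\varrho)\bigr).
\]
Cover the connected set $\overline\Omega$ by at most $C$ balls of radius
$\varrho/2$ centered in it. One center $y'$ has $I(y',\varrho)\ge1/C$, and
every $y$ is joined to it by at most $C$ steps of length at most $\varrho$.
Thus $-\log I(y,\varrho)\le C\alpha$ for all $y\in\overline\Omega$. By
\eqref{eq:beta}, $\beta_y(2^{-j}t_0)\le C\alpha$ for all $j\ge0$.

Finally, $\sH_y$ is nondecreasing and $[r,4r]$ is covered by three of the
intervals $[2^{-j-1}t_0,2^{-j}t_0]$. Hence
$I(y,2r)/I(y,r)\le\sH_y(4r)/\sH_y(r)\le e^{C\alpha}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:boundary}}

Use Lemma~\ref{lem:reflect} at $x_0$, with $r_0\le t_0/8$. Since
$\|DG-I\|\le\frac12$, the map $G$ is injective, $G$ and $G^{-1}$ are
$2$-Lipschitz, and $G(B_s(Z))\supset B_{s/2}(G(Z))$ whenever
$B_s(Z)\subset B_{2r_0}$. Let $B_{2s}(Z)\subset B_{2r_0}$. By symmetry we may
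assume $Z_n\ge0$, so that $y=G(Z)\in\overline\Omega$.
Proposition~\ref{prop:doubling} gives
\[
\int_{B_{2s}(Z)}\bar u^2\le2\int_{B_{2s}(Z)\cap\{Y_n>0\}}\bar u^2
\le CI(y,4s)\le e^{C\alpha}I(y,s/2)\le e^{C\alpha}\int_{B_s(Z)}\bar u^2 .
\]
So $U=\bar u(r_0\,\cdot)$ satisfies \eqref{eq:main}--\eqref{eq:doubling} with
modulus $\widetilde\omega$, with potential of norm at most $CM$, and with
$\mathcal D=C\alpha$.

The map $r_0^{-1}G^{-1}$ is $2/r_0$-Lipschitz. It sends $B=B_{r_0/2}(x_0)$
into $B_1$ and $S_\Omega(u)\cap B$ into $S(U)$, and its inverse has Jacobian
at most $Cr_0^n$. By Theorem~\ref{thm:main}, the volume in
Theorem~\ref{thm:boundary} is at most
\[
Cr_0^n\bigl|\{Y\in B_1:\dist(Y,S(U))<2r/r_0\}\bigr|
\le e^{C\alpha^2}\rho_{\widetilde\omega}\bigl(e^{-C\alpha^2}\bigr)^{-2}
r_0^{n-2}r^2,
\]
where we absorbed the power of $1+CM$ into $e^{C\alpha^2}$. This is the
required bound. The constants $C$ do not depend on $r_0$, so we may choose
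$r_0$ last, small enough that also $\widetilde\omega(1)\le1$. \qed

\end{document}
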